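\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\cO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\LE}[1]{(\!(#1)\!)^{\mathrm{LE}}}
\newcommand{\Tan}{T_{\mathrm{an}}}
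\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Model completeness and decidability for transseries with a small parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the logarithmic-exponential series in a small parameter $\eps$ whose coefficients are transseries in $x$, under the derivation $\partial/\partial x$. This field contains the non-oscillating WKB expansions of singular perturbation theory. We prove that its theory as an ordered valued differential field is decidable. With exponentiation, it is model complete in a natural language and decidable relative to the real exponential field. Both results come from an Ax--Kochen--Ershov theorem, which also covers several parameters and other coefficient fields.
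\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Aschenbrenner, van den Dries, and van der Hoeven proved that the ordered valued differential field $\T$ of transseries is model complete and decidable~\cite{ADH17}. Kaplan proved that its expansion $\T_{\exp}$ by the exponential is model complete, and decidable relative to the real exponential field $\R_{\exp}$~\cite{Kap20}. These theorems describe differential equations as $x\to+\infty$ with all parameters held fixed. Singular perturbation theory takes the limits in the other order: a parameter $\eps$ tends to $0$ first. For example, $\eps^2y''=xy$ and $\eps y'=y-y^2$ have the formal solutions
\[
x^{-1/4}\exp\Big(-\frac{2x^{3/2}}{3\eps}\Big)\Big(1-\frac{5\eps}{48x^{3/2}}+\cdots\Big)
\qquad\text{and}\qquad 1-e^{-x/\eps}+e^{-2x/\eps}-\cdots.
\]
Our aim is to extend the two theorems to expansions of this kind.

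Over any ordered exponential field $\kk$ one can form the field $\kk\LE\eps$ of logarithmic-exponential series in a positive infinitesimal $\eps$~\cite{DMM01}. A derivation on $\kk$ that is compatible with $\exp$ extends naturally to this field, with $\eps'=0$. We put
\[
\bS:=\T\LE\eps.
\]
Thus $\bS$ consists of transseries in two variables, with $1/\eps>\T$ and with derivation $\partial/\partial x$. Its valuation ring is the convex hull of $\T$, and $\preceq$ and $\asymp$ refer to this valuation.

\begin{theoremA}[Corollary~\ref{cor:S}]\label{thm:A}
The theory of the ordered valued differential field $\bS$ is decidable. It remains so with names for $x$ and $\eps$, a predicate for $\T$, and the relation $a\asymp e^b$.
\end{theoremA}

In particular, an algorithm decides whether a finite system of algebraic differential equations, inequalities, and asymptotic conditions over $\Q(x,\eps)$ has a solution in $\bS$. No conjecture in transcendence theory is needed for this.

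For model completeness we use one more definable relation. In an ordered differential field, let $R(a,b)$ say that the closed interval with endpoints $a$ and $b$ contains no constant.

\begin{theoremA}[Corollary~\ref{cor:S}]\label{thm:B}
The expansion $\bS_{\exp}$ of $\bS$ by its exponential is model complete in the language of ordered valued differential exponential fields with $R$ and with predicates for $\T$ and the valuation ring of $\T$. Its theory is Turing equivalent to that of $\R_{\exp}$.
\end{theoremA}

Both theorems extend to finitely many parameters, each infinitesimal over the field built from the previous ones. They follow from a general transfer principle. Call an ordered differential field \textbf{Darboux} if $R(a,b)$ implies $a'b'>0$. Every $H$-field is Darboux, and so is every ordered differential field whose constants are dense. A differential field is \textbf{linearly surjective} if every nonzero linear differential operator over it is surjective.

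\begin{theoremA}[Theorem~\ref{thm:main} and Proposition~\ref{prop:model}]\label{thm:C}
Let $\kk$ be a real closed ordered exponential field with a derivation satisfying $(\exp a)'=a'\exp a$. Suppose that $\kk$ is linearly surjective and Darboux. Then the theory of the ordered valued differential field $\kk\LE\eps$ depends only on the theory of the ordered differential field $\kk$, and is decidable relative to it.
\end{theoremA}

So we may replace the formal coefficients in $\bS$ by the germs in any maximal Hardy field without changing the theory. We also find that the parameter creates no new structure on the coefficients.

\begin{theoremA}[Corollary~\ref{cor:S}]\label{thm:D}
A subset of $\T^n$ that is definable with parameters in $\bS$ (respectively, $\bS_{\exp}$) is definable with parameters in $\T$ (respectively, $\T_{\exp}$).
\end{theoremA}

For instance, take any system over $\bS$ and consider those $p\in\T$ for which some solution $y$ satisfies $\eps y'/y-p\prec1$. These are the derivatives of the WKB phases that actually occur. By Theorem~\ref{thm:D}, they form a set that can be defined in $\T$ alone.

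The closest earlier results treat two opposite classes of valued differential fields. Write $g^\dagger:=g'/g$. Scanlon~\cite{Sca00}, Hakobyan~\cite{Hak18}, and Kaplan and Pynn-Coates~\cite{KPC} prove transfer theorems for \emph{monotone} fields, where $g^\dagger\preceq1$ for all $g\neq0$. These cover generalized power series in $\eps$, but exclude $e^{x/\eps}$. Pynn-Coates~\cite{PC} treats \emph{asymptotic} fields in which $g^\dagger\succ1$ for all nonzero $g\not\asymp1$. These, like $H$-fields, exclude the infinitesimal constant $\eps$. In $\bS$ the two kinds of behavior are interleaved throughout the value group. Our results are formal, and they concern neither oscillating exponentials nor the derivation $\partial/\partial\eps$.

\subsection*{Strategy and outline}
We axiomatize a class of \emph{WKB fields} and prove an embedding theorem for them. The results of~\cite{ADH17,Kap20} on $\T$ and $\T_{\exp}$ enter at the end, as information about the coefficient field. There are three difficulties.

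First, an embedding has to respect the position of the constants. We show that this position can be read off recursively by taking logarithms (Lemma~\ref{lem:preserve}). Second, there are infinitesimal constants, so the differential equation of $\log(1+y)$ no longer determines it. We therefore work with o-minimally definable differential equations, in the setting of~\cite{FK21,KPC}. Without monotonicity, we reduce them to Hensel form by playing the Equalizer Theorem of~\cite{ADH17} against the mean value theorem (Proposition~\ref{prop:imm}). Third, the cut of an element no longer determines its derivatives. We describe new elements by successive best approximations, as in~\cite[Section~16.1]{ADH17} and~\cite[Section~5]{Kap20}, and isolate the extra data that is needed (Proposition~\ref{prop:deep}). The last claim in that proof adapts the argument with the derivations $\theta_m$ in~\cite[Section~5]{Kap20}.

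Section~\ref{sec:prelim} collects background and Section~\ref{sec:wkb} introduces WKB fields. Sections~\ref{sec:imm} and~\ref{sec:vg} extend embeddings. Section~\ref{sec:mc} draws the model-theoretic conclusions, and Section~\ref{sec:ex} verifies the axioms for series fields. Section~\ref{sec:future} lists some questions.

\section{Preliminaries}\label{sec:prelim}
We treat two cases together. In the \textbf{algebraic case}, $T$ is the theory of real closed ordered fields. In the \textbf{exponential case}, $T$ is the theory of the ordered real field with $\exp$ restricted to $[-1,1]$. Either way, $T$ is model complete, o-minimal, and polynomially bounded with field of exponents $\Q$; see~\cite{Wil96}. In a model of $T$, we write $F\langle a\rangle$ for the definable closure of $F\cup a$. The words \emph{$T$-closed}, \emph{$T$-independent}, and \emph{$T$-definable} refer to the language of $T$.

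\subsection{Valued fields}
A \textbf{valued $T$-field} is a model of $T$ with a $T$-convex valuation ring $\cO$, possibly the whole field~\cite{DL95}. The convex hull of a $T$-closed subfield is such a ring. We write $\oo$ for the maximal ideal, $v$ for the valuation, and $\Gamma_F$ for the value group of $F$. The relations $a\preceq b$, $a\prec b$, $a\asymp b$, $a\sim b$ mean $va\geq vb$, $va>vb$, $va=vb$, $a-b\prec a$. The next fact combines~\cite[Section~5]{vdD97} with the valuation and residue properties of~\cite{DS00,Tyn03}.

\begin{fact}\label{fact:simple}
Let $F\subseteq F\langle a\rangle$ be valued $T$-fields.
\begin{enumerate}
\item If $v(a-F)$ is a subset of $\Gamma_F$ with no largest element, then the extension is immediate.
\item If $a\neq0$ and $va\notin\Gamma_F$, then the value group is $\Gamma_F\oplus\Q va$ and the residue field is unchanged.
\item If $a\preceq1$ has a residue outside the residue field of $F$, then the value group is unchanged, and this residue generates the new residue field as a model of $T$.
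\end{enumerate}
\end{fact}

In (i) and (ii), it follows that $F\langle a\rangle$ is determined as a valued $T$-field by the cut of $a$ over $F$.

\begin{lemma}\label{lem:theta}
Let $P\subseteq P\langle z\rangle$ be valued $T$-fields with $z\neq0$ and $vz\notin\Gamma_P$. Define a derivation $\theta$ on $P\langle z\rangle$ by $\theta(h(z)):=zh'(z)$, for $h$ a function $T$-definable over $P$. If $y\in P\langle z\rangle\setminus P$, then there is $p\in P$ with $\theta y\asymp y-p$ and $v(y-p)\notin\Gamma_P$.
\end{lemma}
\begin{proof}
Suppose first that $h(z)\prec1$. For $1\leq s\leq2$, the elements $z$ and $sz$ generate isomorphic valued $T$-fields over $P$. So $h$ is differentiable between $z$ and $2z$, and $h(2z)\prec1$. The mean value theorem gives $zh'(sz)\prec1$ for some such $s$, and hence $zh'(z)\prec1$. Thus $\theta\oo\subseteq\oo$.

The extension $P\langle y\rangle=P\langle z\rangle$ is not immediate and has the same residue field as $P$. So Fact~\ref{fact:simple}(i) gives $p\in P$ with $v(y-p)\notin\Gamma_P$. Write $y-p=e|z|^q(1+\eta)$ with $e\in P$, $q\in\Q^\times$, and $\eta\prec1$. Then $\theta y\sim q(y-p)$.
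\end{proof}

\subsection{Differential fields}
A \textbf{$T$-derivation} on a model of $T$ is a map obeying the chain rule for all $C^1$-functions that are $T$-definable without parameters~\cite{FK21}. Such functions are $C^1$ near any $T$-independent tuple. Hence, to check that a $T$-closed subfield is closed under a $T$-derivation, or that a $T$-embedding commutes with $T$-derivations, it suffices to check this on generators.

Let $F$ be a valued differential field of equicharacteristic zero with \textbf{small derivation}, that is, $\partial\oo\subseteq\oo$. Then $\partial\cO\subseteq\cO$. For a differential polynomial $P$ over $F$, let $v(P)$ be the least valuation of a coefficient. For $g\in F^\times$, put $v_P(vg):=v(P(gY))$. This depends only on $vg$, and $vP(g)\geq v_P(vg)$.

\begin{fact}[{\cite[Section~6.1, Theorem~6.0.1, Corollary~6.9.5]{ADH17}}]\label{fact:eq}
Suppose $\Gamma_F$ is divisible. Let $P,Q$ be nonzero homogeneous differential polynomials over $F$ of degrees $d>e\geq0$.
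\begin{enumerate}
\item For $\alpha\neq\beta$ in $\Gamma_F$ we have $v_P(\alpha)-v_P(\beta)=d(\alpha-\beta)+o(\alpha-\beta)$.
\item \textup{(Equalizer Theorem)} The strictly increasing map $v_P-v_Q\colon\Gamma_F\to\Gamma_F$ is bijective.
\item If the induced derivation on the residue field is nontrivial, then $F$ has a spherically complete immediate extension with small derivation.
\end{enumerate}
\end{fact}

By Kaplansky's theorem, every immediate valued field extension of $F$ embeds over $F$, as a valued field, into the extension in (iii). For $\gamma=vg$ we put
\[
\gamma':=v_{Y'}(\gamma)=\min\{vg,v(g')\}.
\]
Then $\gamma\mapsto\gamma'$ is an increasing bijection of $\Gamma_F$. In particular,
\begin{equation}\label{eq:hopital}
\text{if $g^\dagger\succeq1$, then $v(g')=(vg)'$, and $w\prec g$ implies $w'\prec g'$.}
\end{equation}

\section{WKB fields}\label{sec:wkb}
Let $K\models T$ carry a $T$-derivation with constant field $C$. Let $\kk$ be a proper $T$-closed differential subfield, called the \textbf{coefficient field}, and give $K$ the valuation whose ring $\cO$ is the convex hull of $\kk$. Let $\Log\subseteq K^>\times K$. We write $D_i$ for partial derivatives of $T$-definable functions.

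\begin{definition}
The structure $(K,\kk,\Log)$ is a \textbf{WKB field} if the following hold.
\begin{enumerate}[label=\normalfont(W\arabic*)]
\item\label{W1} $\cO=\kk+\oo$, the derivation is small, $\kk$ is linearly surjective, and $(\kk^\times)^\dagger=\kk$.
\item\label{W2} Let $H$ be $T$-definable over $K$ and $C^2$ on $\oo^{r+1}$, with all second partial derivatives $\preceq1$ there. Suppose that $H(0)\prec1$ and that $A:=\sum_{i\leq r}D_iH(0)Y^{(i)}$ has $v(A)=0$. Then there is $y\prec1$ with $H(y,\dots,y^{(r)})=0$ and $v_A(vy)\geq vH(0)$, where $v_A(\infty):=\infty$.
\item\label{W3} $\Log$ is a divisible subgroup of $K^>\times K$ that projects onto both factors. For $(a,b)\in\Log$ we have $b'=a^\dagger$, and $a\succ1$ if and only if $b>\cO$. If $a\succ1$, then $b\prec c\prec a$ for some $c\in C$.
\item\label{W4} In the algebraic case, $\Log$ contains every $(a,b)$ with $0<a\asymp1$, $b\preceq1$, and $b'=a^\dagger$. In the exponential case, $\Log$ is the graph of a bijection $K^>\to K$ that maps $\kk^>$ onto $\kk$ and whose inverse $\exp$ extends the restricted exponential.
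\item\label{W5} $K$ is Darboux.
\end{enumerate}
\end{definition}

Axiom~\ref{W2} is a variant of the $T^\partial$-henselianity of~\cite{KPC}. We write $\log a=b$ for $(a,b)\in\Log$. In the algebraic case this determines $b$ only up to a constant in $\cO$, and $\log a$ denotes any choice of $b$. The structure added by $\Log$ is then essentially a left logarithm in the sense of~\cite{Kuh00}.

From now on $K$ is a WKB field. We put $\Gamma:=\Gamma_K$ and $\Gamma_C:=v(C^\times)$. The standard part map $\st\colon\cO\to\kk$ commutes with the derivation. Hence, for $u,w\in\kk$, the relation $R(u,w)$ means the same in $\kk$ as in $K$.

\subsection{The position of the constants}\label{subsec:const}
This subsection does not use~\ref{W5}.

\begin{lemma}\label{lem:dist}
For $a\in K\setminus C$, the set $v(a-C)$ has a largest element $d(a)$, and $d(a)'=v(a')$. For $g\in K^\times$, we have $g^\dagger\prec1$ if and only if $g\sim c$ for some $c\in C$, and $g^\dagger\preceq1$ if and only if $vg\in\Gamma_C$.
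\end{lemma}
\begin{proof}
Take $e$ with $(ve)'=v(a')$. Then $A:=(eY)'/a'$ has $v(A)=0$. Linear surjectivity gives $u\in\kk$ with $A(u)-1\prec1$, and~\ref{W2} gives $y\prec1$ with $A(u+y)=1$. So $c:=a-e(u+y)$ is a constant with $v(a-c)\geq ve$. Conversely, every $c\in C$ satisfies $\big(v(a-c)\big)'\leq v(a')$, so $v(a-c)\leq ve$. This proves the first assertion.

If $g\notin C$ and $g'\prec g$, then $(vg)'=vg<d(g)'$, so $d(g)>vg$ and $g$ is asymptotic to a constant. If $g^\dagger\preceq1$, apply this to $g/u$, where $u\in\kk^\times$ has $u^\dagger=\st(g^\dagger)$. The converses hold because the derivation is small.
\end{proof}

For $\alpha,\beta\in\Gamma$, write $\alpha\approx\beta$ if the closed interval with endpoints $\alpha,\beta$ is disjoint from $\Gamma_C$. This is an equivalence relation on $\Gamma\setminus\Gamma_C$ with convex classes.

\begin{lemma}\label{lem:classes}\
\begin{enumerate}
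\item $\Gamma_C^>$ is cofinal and coinitial in $\Gamma^>$.
\item Let $p,q\in K^\times$ with $vp\neq vq$ or $vp\notin\Gamma_C$. Then $R(p,q)$ holds if and only if $pq>0$ and $vp\approx vq$.
\item Let $a,b>0$ with $va,vb\notin\Gamma_C$. Then $va\approx vb$ if and only if $R(\log a,\log b)$.
\item No $\approx$-class has a least or a greatest element.
\item An open interval of $\Gamma$ that meets $\Gamma_C$ contains values $vg$ with $g^\dagger>\cO$ and with $g^\dagger<\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the last clause of~\ref{W3}. By (i), a nondegenerate closed interval that meets $\Gamma_C$ does so in its interior, which gives (ii). Part (iii) follows from~\ref{W3}, since $c>0$ is constant exactly when $\log c$ is.

For (iv), let $a>0$ with $va\notin\Gamma_C$. Write $\log a=c+m$ with $c\in C$ and $vm=d(\log a)$. As $a^\dagger\succ1$, we have $m\succ1$. Take $g$ with $\log g=|m|^{1/2}$, so $g\succ1$. No constant differs from $\log a$ by an element $\prec m$. Hence $v(ag^{\pm1})\notin\Gamma_C$, and $v(ag^{\pm1})\approx va$ by (iii).

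For (v), take $c\in C^\times$ with $vc$ in the interval, and $u\in\kk$ with $u'=1$. Let $g:=ch^{\pm1}$, where $\log h=c_1u$ and $c_1>\cO$ is a constant. Then $g^\dagger=\pm c_1$. By (i) and~\ref{W3}, we can choose $c_1$ to make $|vh|$ as small as we like.
\end{proof}

\begin{lemma}\label{lem:R}
Let $a,b\in K\setminus C$ with $\alpha:=d(a)\leq\beta:=d(b)$. If $v(a-b)<\alpha$, then $R(a,b)$ fails. Otherwise, there is $c\in C$ with $v(a-c)=\alpha$ and $v(b-c)=\beta$, and we have two possibilities.
\begin{enumerate}
\item If $\alpha\neq\beta$ or $\alpha\notin\Gamma_C$, then $R(a,b)$ holds if and only if $\alpha\approx\beta$ and $(a-c)(b-c)>0$.
\item If $\alpha=\beta=vc_1$ with $c_1\in C$, then $u:=\st\big((a-c)/c_1\big)$ and $w:=\st\big((b-c)/c_1\big)$ are not constant, and $R(a,b)$ is equivalent to $R(u,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take constants $c_a,c_b$ with $v(a-c_a)=\alpha$ and $v(b-c_b)=\beta$. If $v(a-b)<\alpha$, then $(c_a+c_b)/2$ lies between $a$ and $b$. Otherwise $c:=c_b$ works, and (i) is Lemma~\ref{lem:classes}(ii). In (ii), the maximality of $\alpha$ and $\beta$ shows that $u,w\notin C$. So a constant of $\kk$ between $u$ and $w$ lies between $(a-c)/c_1$ and $(b-c)/c_1$. For the converse, take standard parts.
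\end{proof}

\subsection{Good embeddings}
Fix a $|K|^+$-saturated WKB field $K^*$, with coefficient field $\kk^*$ and constant field $C^*$. We regard coefficient fields as ordered differential fields, with $\exp$ in the exponential case. They may also carry any further structure.

Let $F$ be a $T$-closed differential subfield of $K$ that contains $\kk$. An \textbf{embedding} $\iota\colon F\to K^*$ is an embedding of valued $T$-fields that commutes with the derivations and restricts to an elementary embedding $\kk\to\kk^*$. We identify $F$ with its image. By Lemma~\ref{lem:dist} and Fact~\ref{fact:eq}(ii), $d(a)$ lies in $\Gamma_F$ for $a\in F\setminus C$ and is the same in $K$ and $K^*$. Also $\Gamma_F\cap\Gamma_C=\Gamma_F\cap\Gamma_{C^*}$. We say that $\iota$ \textbf{preserves} a statement if it has the same truth value in $K$ and in $K^*$. We call $\iota$ \textbf{good} if
\begin{enumerate}[label=\normalfont(G\arabic*)]
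\item\label{G1} for each $\gamma\in\Gamma_F$ there are $g,h\in F$ with $vg=\gamma$ such that $\log g=h$ in both $K$ and $K^*$;
\item\label{G2} $\iota$ preserves $\alpha\approx\beta$ for all $\alpha,\beta\in\Gamma_F$.
\end{enumerate}
The values $\gamma$ that satisfy~\ref{G1} form a $\Q$-subspace, and~\ref{G2} is automatic if $\alpha$ or $\beta$ lies in $\Gamma_C$. For $\alpha=vg\notin\Gamma_C$, define $\chi(\alpha)\in\Gamma$ by $\chi(\alpha)'=v(g^\dagger)$. This does not depend on $g$, since $g^\dagger\succ1$. Note that $\chi(\alpha)=d(\log|g|)$, and that $\chi$ maps $\Gamma_F\setminus\Gamma_C$ into $\Gamma_F$.

\begin{lemma}\label{lem:preserve}
Let $\iota\colon F\to K^*$ be an embedding.
\begin{enumerate}
\item If $a,b\in F\setminus C$ and $\iota$ preserves $d(a)\approx d(b)$, then it preserves $R(a,b)$.
\item Assume~\ref{G1}. If $\alpha,\beta\in\Gamma_F\setminus\Gamma_C$ and $\iota$ preserves $\chi(\alpha)\approx\chi(\beta)$, then it preserves $\alpha\approx\beta$.
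\item If $\iota$ is good, then it preserves $R$ and $\Log$ on $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume $d(a)\leq d(b)$. The same case of Lemma~\ref{lem:R} applies in $K$ and $K^*$. In case (i) of that lemma, suppose $\alpha\approx\beta$, and take $g\in F$ with $vg=\alpha$. Then $(a-c)^\dagger\sim g^\dagger$, so $a-c\sim a'/g^\dagger\in F$. Thus $F$ determines the sign of $a-c$, and likewise that of $b-c$. In case (ii), use $\kk\subseteq F$ to find $e\in F$ with $ve=\alpha$ and $e^\dagger\prec1$. In both fields we may take $c_1\sim e$. Then
\[
u'=\st(a'/e),\qquad u-w=\st\big((a-b)/e\big).
\]
These two elements of $\kk$ determine $(u,w)$ up to a common additive constant. So $R(u,w)$ is a first-order property of them in the coefficient field, and $\iota$ preserves it.

For (ii), apply (i) and Lemma~\ref{lem:classes}(iii) to the logarithms given by~\ref{G1}. In (iii), $R$ is preserved by (i). By~\ref{G1}, it suffices to preserve $\Log(a,b)$ for $0<a\asymp1$. In the algebraic case this says that $b\preceq1$ and $b'=a^\dagger$. In the exponential case it says that $b=\log\st(a)+\log(a/\st(a))$, and the last term is $T$-definable from $a/\st(a)$.
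\end{proof}

\emph{In the next two sections, $\iota\colon F\to K^*$ is a good embedding with no proper good extension.} We will show that $F=K$.

\section{Immediate extensions}\label{sec:imm}
\begin{proposition}\label{prop:imm}
For each $f\in K\setminus F$ there is $b\in F$ with $v(f-b)\notin\Gamma_F$.
\end{proposition}
\begin{proof}
Suppose $\Sigma:=v(f-F)\subseteq\Gamma_F$. As $\kk\subseteq F$, the set $\Sigma$ has no largest element. We extend $\iota$ to a proper immediate extension of $F$. Such an embedding is automatically good, which gives a contradiction.

For $\gamma\in\Sigma$, choose $a_\gamma,g_\gamma\in F$ with $v(f-a_\gamma)>\gamma=vg_\gamma$. Call $y$ a \emph{limit} if $v(y-a_\gamma)>\gamma$ for all $\gamma\in\Sigma$. There is no limit in $F$, and saturation gives a limit $f^*\in K^*$. Put $J_r(y):=(y,\dots,y^{(r-1)})$. For $g\in F^\times$, let $M_g$ be the lower triangular matrix, of the size required, with $J_r(gY)=M_gJ_r(Y)$. Its diagonal entries are $g$. We have $M_{gh}=M_gM_h$, and the entries of $M_h$ are $\prec1$ if $h\prec1$. So the sets
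\[
B^r_\gamma:=J_r(a_\gamma)+M_{g_\gamma}\oo^r\qquad(\gamma\in\Sigma)
\]
decrease as $\gamma$ increases. We interpret them, and their intersection $B^r$, in arbitrary valued $T$-field extensions of $F$. If $y$ is a limit in $K$ or $K^*$, then $J_r(y)\in B^r$.

Call $r$ \emph{free} if each $u\in B^r$ is $T$-independent over $F$, the extension $F\langle u\rangle$ is immediate, and the isomorphism type of $(F\langle u\rangle,u)$ over $F$ does not depend on $u$. Then a function that is $T$-definable over $F$ is $C^2$ near each point of $B^r$. Moreover, it either vanishes on $B^r$ or is $\sim e$ throughout $B^r$ for a single $e\in F$. If all $r$ are free, then $f^{(r)}\mapsto(f^*)^{(r)}$ defines the desired extension of $\iota$. As $0$ is free, we may assume that $r$ is free and $r+1$ is not.

The fiber of $B^{r+1}_\gamma$ above $u\in B^r$ is a ball $\ell_\gamma(u)+g_\gamma\oo$, with $\ell_\gamma$ affine over $F$. Suppose these balls had no common point in $F\langle u\rangle$. Then any common point would satisfy the hypothesis of Fact~\ref{fact:simple}(i) over $F\langle u\rangle$, and the balls would determine its cut. So $r+1$ would be free. Hence there is a function $G$, $T$-definable over $F$, with $(u,G(u))\in B^{r+1}$ for all $u\in B^r$. In particular $r\geq1$. Put $\Phi(w,w_r):=w_r-G(w)$. It suffices to find limits $y\in K$ and $y^*\in K^*$ that are zeros of $\Phi\circ J_{r+1}$. Indeed, $F\langle J_r(y)\rangle$ is then a differential field, and $J_r(y)\mapsto J_r(y^*)$ extends $\iota$.

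The derivatives of $\Phi$ depend only on $w$. Put
\[
A_w:=\sum_{i\leq r}D_i\Phi(w)Y^{(i)},\qquad Q_w:=\sum_{i,j<r}D_iD_j\Phi(w)Y^{(i)}Y^{(j)}.
\]
For $g\in F^\times$, the values $v_{A_w}(vg)$ and $v_{Q_w}(vg)$ are the least valuations of the entries of $\nabla\Phi(w)M_g$ and of $M_g^{t}\,\nabla^2\Phi(w)M_g$, respectively. So they do not depend on any derivation outside $F$. Let $u:=J_r(f)$, $A:=A_u$, and $Q:=Q_u$.

\begin{claim}
There is $\gamma_0\in\Sigma$ with $v_Q(\gamma_0)>v_A(\gamma_0)$.
\end{claim}
Suppose not, so $Q\neq0$. Embed the valued field $F\langle u\rangle$ into the extension from Fact~\ref{fact:eq}(iii). The Equalizer Theorem there gives $e\in F^\times$ with $v_Q(ve)=v_A(ve)$. As $v_Q-v_A$ is strictly increasing and $\Sigma$ has no largest element, we have $ve>\Sigma$. Let $h(w)$ be an entry of $\nabla\Phi(w)M_e$, and let $\lambda\in F^r$ be a column of the $r\times r$ matrix $M_e$. Since $M_e=M_{g_\gamma}M_{e/g_\gamma}$ and $e\prec g_\gamma$ for all $\gamma\in\Sigma$, the segment from $u$ to $u+\lambda$ lies in $B^r$. For some point $w$ on it,
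\[
h(u+\lambda)-h(u)=\nabla h(w)\cdot\lambda.
\]
By freeness, the left side is zero or $\prec h(u)$, and the right side is $\asymp\nabla h(u)\cdot\lambda$. So $v(\nabla h(u)\cdot\lambda)>v_A(ve)$. Every nonzero entry of $M_e^{t}\,\nabla^2\Phi(u)M_e$ has the form $\nabla h(u)\cdot\lambda$. Thus $v_Q(ve)>v_A(ve)$, a contradiction. This proves the claim.

By freeness and compactness, there is $\gamma_1\geq\gamma_0$ in $\Sigma$ such that $G$ is $C^2$ on $B^r_{\gamma_1}$ and $v_{Q_w}(\gamma_0)>v_A(\gamma_0)$ for all $w\in B^r_{\gamma_1}$. For such $w$ in $K^r$, Fact~\ref{fact:eq}(ii) gives $v_{Q_w}(\gamma_1)>v_A(\gamma_1)$. Also, $f^{(r)}$ and $G(u)$ lie in all the balls above $u$, and $A$ is monic. Hence
\begin{equation}\label{eq:small}
v\Phi(J_{r+1}(f))>\gamma\geq v_A(\gamma)\qquad\text{for all }\gamma\in\Sigma.
\end{equation}
Let $g:=g_{\gamma_1}$ and take $s\in F$ with $vs=v_A(\gamma_1)$. Then $H(z):=s^{-1}\Phi(J_{r+1}(f)+M_gz)$ satisfies the hypotheses of~\ref{W2}. We obtain $y\in K$ with $\Phi(J_{r+1}(y))=0$ and $v_A(v(y-f))\geq v\Phi(J_{r+1}(f))$. By~\eqref{eq:small}, $v(y-f)>\Sigma$, so $y$ is a limit. The same argument with $f^*$ gives $y^*$.
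\end{proof}

\section{Value group extensions}\label{sec:vg}
Let $y\in K^\times$ with $vy\notin\Gamma_F$. We say that $y^*\in K^*$ \textbf{matches} $y$ if it has the sign of $y$ and $vy^*$ realizes the cut of $vy$ over $\Gamma_F$. In particular, $vy^*\notin\Gamma_F$.

\begin{lemma}\label{lem:exp}
If $a\in K^>$ and $\log a\in F+\cO$, then $va\in\Gamma_F$.
\end{lemma}
\begin{proof}
Suppose $va\notin\Gamma_F$. Multiplying $a$ by a unit of $\cO$, we arrange that $\log a=b\in F$. Take $a^*\in K^*$ with $\log a^*=b$. For $g,h$ as in~\ref{G1}, both $a/g$ and $a^*/g$ have logarithm $b-h$. So $a^*$ matches $a$ by~\ref{W3}. Since $a'=ab'$, Fact~\ref{fact:simple}(ii) extends $\iota$ to an embedding of $F\langle a\rangle$ with $a\mapsto a^*$. It satisfies~\ref{G1} with logarithms in $F$. So $\chi$ maps $\Gamma_{F\langle a\rangle}\setminus\Gamma_C$ into $\Gamma_F$, and~\ref{G2} holds by Lemma~\ref{lem:preserve}(ii). This contradicts maximality.
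\end{proof}

\subsection{Chains}
A \textbf{chain} is a sequence $(\fm_n)$ in $K$, together with elements $b_{n+1}\in F$, such that
\begin{equation}\label{eq:chain}
\fm_n\succ1,\qquad\mu_n:=v\fm_n\notin\Gamma_F,\qquad\log|\fm_n|=b_{n+1}+\fm_{n+1}\qquad\text{for all }n.
\end{equation}
By Proposition~\ref{prop:imm} and Lemma~\ref{lem:exp}, every $\fm_0\succ1$ with $v\fm_0\notin\Gamma_F$ begins a chain. A \textbf{matching chain} is a sequence $(\fm_n^*)$ in $K^*$ that satisfies~\eqref{eq:chain} with the same $b_{n+1}$, and in which each $\fm_n^*$ matches $\fm_n$. In either field we have $\fm_{n+1}\preceq\log|\fm_n|$. So~\ref{W3}, applied to $|\fm_n|^{1/2}$, gives
\begin{equation}\label{eq:decrease}
\fm_{n+1}^2\prec\fm_n,\qquad\mu_m\not\approx\mu_n\text{ for }m\neq n.
\end{equation}

\begin{lemma}\label{lem:match}
Let $y^*$ match $y\succ1$. Let $z\in K^\times$ and $z^*\in K^*$ have the same sign, with $\log|z|-a\sim qy$ and $\log|z^*|-a\sim qy^*$, where $a\in F$ and $q\in\Q^\times$. Then $vz\notin\Gamma_F$ and $z^*$ matches $z$.
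\end{lemma}
\begin{proof}
Let $g,h$ be as in~\ref{G1}. If $a-h\succ y$, then $\log|z/g|$ and $\log|z^*/g|$ are both $\sim a-h$. Otherwise they are $\sim qy$ and $\sim qy^*$. Either way they are $\succ1$ and have the same sign. Now use~\ref{W3}.
\end{proof}

\begin{corollary}\label{cor:mono}
Let $(\fm_n)$ be a chain and $(\fm_n^*)$ a matching chain. For $i\geq0$, let $z_i\in K^\times$ and $z_i^*\in K^*$ have the same sign, and let $a_i\in F$ satisfy
\[
\log|z_i|-a_i\sim\fm_{i+1},\qquad\log|z_i^*|-a_i\sim\fm_{i+1}^*.
\]
Then the $vz_i$ are $\Q$-linearly independent over $\Gamma_F$, and $z_i\mapsto z_i^*$ defines an embedding of valued $T$-fields $F\langle z_0,z_1,\dots\rangle\to K^*$ over $F$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:match} applies to each nontrivial product $\prod|z_i|^{q_i}$ with rational exponents: take $y=\fm_{i+1}$ for the least $i$ with $q_i\neq0$. So the $vz_i$ are independent, and $vz_i\mapsto vz_i^*$ defines an ordered group embedding over $\Gamma_F$. Now apply Fact~\ref{fact:simple}(ii) repeatedly.
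\end{proof}

\subsection{Adjoining constants}
\begin{proposition}\label{prop:const}
We have $C\subseteq F$.
\end{proposition}
\begin{proof}
We first show that $\Gamma_C\subseteq\Gamma_F$. Otherwise there is a chain with $\fm_0\in C$. We claim that
\begin{equation}\label{eq:near}
\fm_n^\dagger\prec1,\qquad\text{and}\qquad b_{n+1}\in C\text{ or }d(b_{n+1})>\mu_{n+1},
\end{equation}
for all $n$. Assume $\fm_n^\dagger=b_{n+1}'+\fm_{n+1}'\prec1$. If $\fm_{n+1}^\dagger\succeq1$, then $\mu_{n+1}'=v(\fm_{n+1}')=v(b_{n+1}')\in\Gamma_F$, which contradicts $\mu_{n+1}\notin\Gamma_F$. So $\fm_{n+1}^\dagger\prec1$ and $v(b_{n+1}')>\mu_{n+1}=\mu_{n+1}'$. This proves~\eqref{eq:near} by induction. In particular, each $\mu_n$ lies in $\Gamma_C$.

Next we find a matching chain with $\fm_0^*\in C^*$. By saturation, it suffices to find its first $n+1$ terms for each $n$. If $\alpha<\mu_n<\beta$ with $\alpha,\beta\in\Gamma_F$, then $\alpha\not\approx\beta$ in $K^*$ by~\ref{G2}. So Lemma~\ref{lem:classes}(i) and saturation give $y_n\in C^*$ that matches $\fm_n$. Suppose $i<n$ and $y_{i+1}\in C^*$ matches $\fm_{i+1}$. By~\eqref{eq:near}, there is $c\in C^*$ with $b_{i+1}-c\prec y_{i+1}$. Take $y_i$ with the sign of $\fm_i$ and with $\log|y_i|=c+y_{i+1}$. Then $y_i\in C^*$ and $\log|y_i|-b_{i+1}\sim y_{i+1}$, so $y_i$ matches $\fm_i$ by Lemma~\ref{lem:match}. Finally put $\fm_0^*:=y_0$ and $\fm_{i+1}^*:=\log|\fm_i^*|-b_{i+1}$. Induction gives $\fm_i^*\sim y_i$ for $i\leq n$, as required.

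Given any matching chain with $\fm_0^*\in C^*$, apply Corollary~\ref{cor:mono} with $z_i=\fm_i$. Both chains satisfy $\fm_0'=0$ and $\fm_{n+1}'=\fm_n^\dagger-b_{n+1}'$. So we obtain an embedding of the differential field $F\langle\fm_0,\fm_1,\dots\rangle$, and it satisfies~\ref{G1}. Its value group lies in $\Gamma_F+\Gamma_C$, and $\chi$ is invariant under translation by $\Gamma_C$. So~\ref{G2} holds by Lemma~\ref{lem:preserve}(ii). This contradicts maximality, and therefore $\Gamma_C\subseteq\Gamma_F$.

Now suppose $c\in C\setminus F$. Write $c=b+\fm$ with $b\in F$ and $v\fm\notin\Gamma_F$. Then $\fm^\dagger\succ1$, so $(v\fm)'=v(\fm')=v(b')\in\Gamma_F$, a contradiction.
\end{proof}

\subsection{The remaining values}
\begin{proposition}\label{prop:deep}
We have $F=K$.
\end{proposition}
\begin{proof}
Otherwise, Proposition~\ref{prop:imm} gives a chain. As $\Gamma_C\subseteq\Gamma_F$, we have $\fm_n^\dagger\succ1$ for all $n$. If $d(b_n)>\mu_n$ at some stage of the construction, then we replace $b_n$ by a nearest constant, which lies in $F$. So we may assume for each $n\geq1$ that
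\begin{equation}\label{eq:normal}
b_n\in C,\qquad\text{or}\qquad d(b_n)<\mu_n\text{ and hence }b_n'\succ\fm_n'.
\end{equation}
This then also holds with $\fm_n$ replaced by any element that matches it. After dropping finitely many terms, we are in one of two cases:
\begin{enumerate}[label=\normalfont(\Alph*)]
\item\label{cA} $b_n\notin C$ for infinitely many $n$;
\item\label{cB} $b_n\in C$ for all $n$.
\end{enumerate}

\medskip\noindent\emph{Step 1: a matching chain.}
We find a matching chain such that, for all $n$,
\begin{enumerate}[label=\normalfont(\alph*)]
\item $(\fm_n^*)^\dagger\succ1$, and $(\fm_n^*)^\dagger$ has the sign of $\fm_n^\dagger$;
\item in case~\ref{cB}, if $\gamma\in\Gamma_F$ and $\mu_n\approx\gamma$, then $v\fm_n^*\approx\gamma$.
\end{enumerate}
First fix $n$. Suppose $\mu_n\approx\gamma$ for some $\gamma\in\Gamma_F$; by symmetry, say $\gamma<\mu_n$. Every $\alpha\in\Gamma_F$ with $\gamma\leq\alpha<\mu_n$ satisfies $\alpha\approx\gamma$ in $K^*$. So Lemma~\ref{lem:classes}(iv) and saturation give $\fm_n^*$ matching $\fm_n$ with $v\fm_n^*\approx\gamma$. Then (b) follows from~\ref{G2}. Take $g\in F^>$ with $vg=\gamma$. By Lemma~\ref{lem:classes}(ii) and~\ref{W5}, both $\fm_n^\dagger$ and $(\fm_n^*)^\dagger$ have the sign of $g^\dagger$, so (a) holds. If there is no such $\gamma$, then (b) is vacuous. In that case every interval $(\alpha,\beta)$ around $\mu_n$ with endpoints in $\Gamma_F$ meets $\Gamma_C\subseteq\Gamma_F$. So Lemma~\ref{lem:classes}(v) and saturation give a matching $\fm_n^*$ with (a).

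Now suppose $\fm_{i+1}^*$ matches $\fm_{i+1}$ and satisfies (a) and (b). Take $\fm_i^*$ with the sign of $\fm_i$ and with $\log|\fm_i^*|=b_{i+1}+\fm_{i+1}^*$. It matches $\fm_i$ by Lemma~\ref{lem:match}, and it satisfies (a) by~\eqref{eq:normal}. For (b), let $\mu_i\approx vg$ with $g,h$ as in~\ref{G1}. As $b_{i+1}\in C$, Lemma~\ref{lem:classes}(iii) gives $R(\fm_{i+1},h-b_{i+1})$. Lemma~\ref{lem:classes}(ii) then gives $R(\fm_{i+1}^*,h-b_{i+1})$, and so $v\fm_i^*\approx vg$. Thus arbitrarily long initial segments of the desired chain exist, and saturation gives the whole chain.

\medskip\noindent\emph{Step 2: the derivatives.}
The calculations in this step hold equally for the matching chain. Since $(1/\fm_i)'\prec1$, we have $1\prec\fm_i'\prec\fm_i^2$, and so
\begin{equation}\label{eq:logder}
\log|\fm_i'|\prec\fm_i.
\end{equation}
Now $\fm_i'=\fm_i(b_{i+1}'+\fm_{i+1}')$. If $b_{i+1}\in C$, put $e_i:=b_{i+1}$. Otherwise put $e_i:=b_{i+1}+h$, where $g,h$ are as in~\ref{G1} with $g\asymp b_{i+1}'$. By~\eqref{eq:normal} and~\eqref{eq:logder},
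\begin{equation}\label{eq:ei}
\log|\fm_i'|-e_i\sim\fm_{i+1}.
\end{equation}
Fix $n$ and define
\[
z_i:=\fm_i\quad(i\leq n),\qquad z_{n+1}:=\fm_n^\dagger-b_{n+1}'=\fm_{n+1}',\qquad z_{i+1}:=z_i^\dagger-e_i'\quad(i>n).
\]
Then $z_i\sim\fm_i'$ for all $i>n$. Indeed, if $z_i\sim\fm_i'$, then $\log|z_i|-e_i\sim\fm_{i+1}$ by~\eqref{eq:ei}, and differentiating gives $z_{i+1}\sim\fm_{i+1}'$ by~\eqref{eq:hopital}. Define $z_i^*$ in the same way. By (a), it has the sign of $z_i$. So Corollary~\ref{cor:mono} applies to $N_n:=F\langle z_0,z_1,\dots\rangle$.

The recursions for the $z_i$ and the $\fm_i$ show that $N_n$ is the $T$-closed differential field generated over $F$ by $\fm_0,\dots,\fm_n$. They also show that the resulting map $N_n\to K^*$ commutes with the derivations. These maps are therefore compatible as $n$ varies, and they give an embedding of $N:=\bigcup_nN_n$. The value group of $N$ is spanned over $\Gamma_F$ by the $\mu_i$ and the $v(\fm_i')$.

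\medskip\noindent\emph{Step 3: the logarithms.}
In case~\ref{cA}, we have $\fm_i'\sim\fm_i\cdots\fm_{j-1}b_j'$ for the least $j>i$ with $b_j\notin C$. So the $\mu_i$ span $\Gamma_N$ over $\Gamma_F$, and~\ref{G1} holds on $E:=N$.

In case~\ref{cB}, we have $\fm_0'=\fm_0\cdots\fm_{n-1}\fm_n'$ for all $n$. So only a logarithm $g$ of $|\fm_0'|$ is missing. Let $g^*$ be a logarithm of $|(\fm_0^*)'|$, and put
\[
s_n:=\sum_{i=1}^n(b_i+\fm_i),\qquad I:=\{w\in K:w\prec\fm_i\text{ for all }i\}.
\]
Then $g-s_n$ is a logarithm of $|\fm_n'|$, so $g-s_n\prec\fm_n$, and likewise in $K^*$. The convex group $I$ is closed under the derivation, since $w\prec\fm_{i+1}$ gives $w'\prec\fm_{i+1}'\prec\fm_{i+1}^2\prec\fm_i$.

\begin{claim}
$g\notin N+I$.
\end{claim}
Otherwise, there are $n$ and $y\in N_n$ with $g-s_n-y\in I$. Use the $z_i$ attached to this $n$, and put $P_r:=F\langle z_0,\dots,z_r\rangle$. In case~\ref{cB} we have $z_{i+1}=z_i^\dagger$ for all $i\geq n$. So $\partial P_r\subseteq P_{r+1}$ for $r\geq n$, and $(g-s_n)'=(z_nz_{n+1})^\dagger$. Hence
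\[
\delta:=y'-z_{n+1}-z_{n+2}\in I.
\]
Choose $y$ in $P_r$ with $r\geq n+1$ as small as possible. Let $\theta$ be as in Lemma~\ref{lem:theta} for $P_r=P_{r-1}\langle z_r\rangle$. The chain rule gives $y'\in z_{r+1}\theta y+P_r$. Recall that $z_{r+1}\succ1$ and $vz_{r+1}\notin\Gamma_{P_r}$.

If $r\geq n+2$, then $\delta\in z_{r+1}\theta y+P_r$. There can be no cancellation between the two summands, so $\theta y\preceq z_{r+1}\theta y\preceq\delta$. Thus $\theta y\in I$, and Lemma~\ref{lem:theta} gives $y\in P_{r-1}+I$, against the choice of $r$. So $r=n+1$ and $\delta\in z_{n+2}(\theta y-1)+P_r$. By Lemma~\ref{lem:theta}, $\theta y-1\succeq1$. Hence $\delta\succeq z_{n+2}\sim\fm_{n+2}'\succ\fm_{n+2}$, which contradicts $\delta\in I$. This proves the claim.

By the claim, for each $y\in N$ there is $i$ with $g-y\succeq\fm_i\succ g-s_i$. Then $g-y\sim s_i-y\succeq\fm_i$, and so also $g^*-y\sim s_i-y$ in $K^*$. Thus $g$ and $g^*$ realize the same cut over $N$, and both satisfy the hypothesis of Fact~\ref{fact:simple}(i). As $g'=(\fm_0')^\dagger\in N$, the embedding extends to the immediate extension $E:=N\langle g\rangle$ by $g\mapsto g^*$. Now~\ref{G1} holds on $E$.

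\medskip\noindent\emph{Step 4: the constants.}
It remains to check~\ref{G2} on $\Gamma_E=\Gamma_N$. Put $S:=\Gamma_F\cup\{\mu_0,\mu_1,\dots\}$. Let $\alpha\in\Gamma_E\setminus\Gamma_F$. By Step 2, $\alpha=vz$ for some $z>0$ with $\log z-a\sim q\fm_j$, where $a\in F$ and $q\in\Q^\times$. Then $v(z^\dagger-a')=\mu_j'\notin\Gamma_F$, so $\chi(\alpha)\in S$. By Lemma~\ref{lem:preserve}(ii), it suffices to check~\ref{G2} on $S$.

By~\eqref{eq:normal}, we have $\chi(\mu_n)=\mu_{n+1}$ if $b_{n+1}\in C$, and $\chi(\mu_n)\in\Gamma_F$ otherwise. In case~\ref{cA}, start with a pair from $S$ and apply $\chi$ repeatedly. After finitely many steps, one member lies in $\Gamma_C$ or both lie in $\Gamma_F$. So Lemma~\ref{lem:preserve}(ii) finishes this case.

In case~\ref{cB}, the pairs $(\mu_m,\mu_n)$ are covered by~\eqref{eq:decrease} and (a). Let $\gamma\in\Gamma_F$. If $\mu_n\approx\gamma$, then use (b). If not, then a witness lies in $\Gamma_C\subseteq\Gamma_F$, and it remains a witness in $K^*$.

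So $\iota$ has a good extension to $E\neq F$, a contradiction.
\end{proof}

\section{A model complete theory of WKB fields}\label{sec:mc}
We view WKB fields in the language of $T$ expanded by the derivation, $\preceq$, $\Log$, $R$, a predicate for $\kk$, and the language of $\kk$. Zorn's lemma, Proposition~\ref{prop:deep}, and Lemma~\ref{lem:preserve}(iii) give the following.

\begin{proposition}\label{prop:embed}
Every good embedding $F\to K^*$ extends to an embedding $K\to K^*$ for this language.
\end{proposition}

\begin{corollary}\label{cor:over}
Let $K_0$ be a WKB field, with coefficient field $\kk_0$, that is a substructure of both $K$ and $K^*$. Then every elementary embedding $j\colon\kk\to\kk^*$ over $\kk_0$ extends to an embedding $K\to K^*$ over $K_0$.
\end{corollary}
\begin{proof}
Let $\kk_0\subseteq\kk_1\subseteq\kk$ with $\kk_1$ $T$-closed, and suppose that $\kk_1$ maps onto the residue field of $K_0\langle\kk_1\rangle$. The cut of $a\in\kk\setminus\kk_1$ over $K_0\langle\kk_1\rangle$ is determined by its cut over $\kk_1$. By Fact~\ref{fact:simple}(iii), adjoining $a$ leaves the value group unchanged, and $\kk_1\langle a\rangle$ maps onto the new residue field. The same holds for $j(a)$. By transfinite induction, $j$ and the identity on $K_0$ extend to a valued $T$-field embedding of $F:=K_0\langle\kk\rangle$, and $\Gamma_F=\Gamma_{K_0}$. This map commutes with the derivations, as it does so on generators. It is good because $\Log$ and $R$ are in the language; see Lemma~\ref{lem:classes}(ii). Now apply Proposition~\ref{prop:embed}.
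\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ and $K_1$ be WKB fields with coefficient fields $\kk$ and $\kk_1$.
\begin{enumerate}
\item If $K\subseteq K_1$ and $\kk_1$ is an elementary extension of $\kk$, then $K_1$ is an elementary extension of $K$. In particular, if $\Th(\kk)$ is model complete, then so is $\Th(K)$.
\item If $\kk\equiv\kk_1$, then $(K,\eps)\equiv(K_1,\eps_1)$ for all positive constants $\eps,\eps_1\prec1$. In particular, $\Th(K,\eps)$ is decidable relative to $T$ and $\Th(\kk)$.
\item Every subset of $\kk^n$ that is definable with parameters in $K$ is definable with parameters in $\kk$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), add predicates for all relations that are definable without parameters in the coefficient field. Corollary~\ref{cor:over} then embeds any extension $K_1$ of $K$, over $K$, into a saturated elementary extension of $K$. So Robinson's test applies.

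For (ii), let $K^*$ be a $|K|^+$-saturated elementary extension of $K_1$. An elementary embedding $\kk\to\kk^*$ is a good embedding of $F:=\kk$, since $\Gamma_F=0$. The iterated logarithms of $1/\eps$ and $1/\eps_1$ form a chain and a matching chain of constants, with all $b_n=0$. The construction in the proof of Proposition~\ref{prop:const} gives a good extension with $\eps\mapsto\eps_1$; once the chains are given, it does not use maximality. Extend this to $K$ by Proposition~\ref{prop:embed}. The result is elementary by (i). Relative decidability follows, because the axioms are effective relative to $T$.

For (iii), let $K^*$ be a sufficiently saturated elementary extension of $K$. Let $a,b\in(\kk^*)^n$ have the same type over $\kk$ in $\kk^*$. By compactness, it suffices to show that they have the same type over $K$. Take a small elementary substructure $K_2$ of $K^*$ that contains $K$ and $a$. Its coefficient field has an elementary embedding into $\kk^*$ over $\kk$ with $a\mapsto b$. By Corollary~\ref{cor:over} and (i), this extends to an elementary embedding $K_2\to K^*$ over $K$.
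\end{proof}

\section{Transseries, Hardy fields, and several parameters}\label{sec:ex}
\subsection{Series fields}
Let $\kk$ be a real closed ordered exponential field with a derivation satisfying $(\exp a)'=a'\exp a$. Let $\Tan$ be the theory of the real field with restricted analytic functions. Call $\kk$ \textbf{analytic} if it is a model of $\Tan$, its derivation is a $\Tan$-derivation, and its exponential extends the restricted one. The field $\T$ is analytic; see~\cite[Section~1]{KPC}.

We recall the shape of $K:=\kk\LE\eps$ from~\cite{DMM01}. Put $\ell_0:=1/\eps$ and $\ell_{m+1}:=\log\ell_m$. Let $K_{m,0}$ be the Hahn field $\kk[[\ell_m^{\Q}]]$, and let $A_{m,0}$ consist of its series with only positive exponents. Recursively, let
\[
K_{m,n+1}:=K_{m,n}[[\exp A_{m,n}]],
\]
and let $A_{m,n+1}$ consist of the series $\sum_af_ae^a$ in this field that involve only $a>0$. Each $K_{m,n}$ is a Hahn field over $\kk$ with divisible monomial group, and $K$ is their directed union. Starting with rational exponents does not change the union, since $\ell_m^a=\exp(a\ell_{m+1})$. The iterated logarithms and exponentials of $\ell_0$ are coinitial and cofinal among the elements $>\kk$.

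Define the derivation coefficientwise on $K_{m,0}$, and on $K_{m,n+1}$ by
\[
\Big(\sum_af_ae^a\Big)':=\sum_a(f_a'+a'f_a)e^a.
\]
By induction on $n$, it is small and commutes with infinite sums. It kills each $\ell_m$ and satisfies $(e^f)'=f'e^f$, so the definitions for different $m$ agree.

If $\kk$ is analytic, then Taylor expansion makes each $K_{m,n}$ a model of $\Tan$~\cite[Proposition~2.13]{Kap21}. The inclusions are elementary, by model completeness of $\Tan$. Termwise differentiation gives the chain rule for restricted analytic functions, so the derivation is a $\Tan$-derivation~\cite{FK21}. Thus $K$ is analytic as well.

In the exponential case, let $\Log$ be the graph of the logarithm of $K$. In the algebraic case, let $\Log$ consist of the pairs $(a,b)$ with $a>0$, $a\asymp e^b$, and $a^\dagger=b'$.

\begin{proposition}\label{prop:model}
Suppose that $\kk$ is linearly surjective and Darboux. In the exponential case, suppose also that $\kk$ is analytic. Then $K=\kk\LE\eps$ is a WKB field with coefficient field $\kk$, and $K$ is linearly surjective.
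\end{proposition}
\begin{proof}
Axioms~\ref{W1},~\ref{W4}, and all but the last clause of~\ref{W3} are clear from the construction. Let $a>\cO$. Among the iterated logarithms and exponentials of $\ell_0$ there is a largest $c<a^{1/2}$. Then $\log a^{1/2}\leq c$, so $\log a\prec c^{3/2}\prec a$. This completes~\ref{W3}.

For~\ref{W2} we use Newton's method, as in~\cite[Section~3.3]{KPC}. Work in a field $L=K_{m,n}$ that contains the parameters of $H$. It is $T$-closed, differential, and spherically complete. For $y\in\oo_L$, put
\[
P(y):=H(y,\dots,y^{(r)}),\qquad A_y:=\sum_iD_iH(y,\dots,y^{(r)})Y^{(i)}.
\]
By the mean value theorem, $P(y)\prec1$ and $v(A_y)=0$. If $P(y)\neq0$, define $\delta(y)>0$ by $v_{A_y}(\delta(y))=vP(y)$, and let $B(y):=\{z\in L:v(z-y)\geq\delta(y)\}$. Put $\delta:=\delta(y)$ and let $z\in B(y)$. By Fact~\ref{fact:eq}(i), we have $vP(y)=\delta+o(\delta)$, and each $(z-y)^{(i)}$ has valuation $\geq\delta+o(\delta)$. Taylor's formula gives
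\[
v\big(P(z)-P(y)-A_y(z-y)\big)\geq2\delta+o(\delta),\qquad v_{A_z-A_y}(\delta)\geq2\delta+o(\delta).
\]
Hence $vP(z)\geq vP(y)=v_{A_z}(\delta)$. So either $P(z)=0$ or $B(z)\subseteq B(y)$. Since $\kk$ is linearly surjective, we can choose $z\in B(y)$ with $P(y)+A_y(z-y)\prec P(y)$. Then either $P(z)=0$ or $B(z)\subsetneq B(y)$. We may assume $P(0)\neq0$. If $P$ had no zero in $B(0)$, then spherical completeness and Zorn's lemma would give a minimal ball $B(y)$ with $y\in B(0)$, which is impossible. A zero in $B(0)$ is what~\ref{W2} requires.

We may now use Subsection~\ref{subsec:const}. For~\ref{W5}, fix $m$. We show by induction on $n$ that $R(a,b)$ implies $a'b'>0$ whenever $a',b'\in K_{m,n}$. The values $d(a),d(b)$ lie in the value group of $K_{m,n}$. By Lemma~\ref{lem:R}, we may subtract a constant and change signs to arrange that $a,b>0$, $va=d(a)$, and $vb=d(b)$. In case (ii) of that lemma, $a'\sim c_1u'$ and $b'\sim c_1w'$, and we use that $\kk$ is Darboux. In case (i), we have $va\approx vb$. Let $g,h\in K_{m,n}$ be the monomials with $g\asymp a$ and $h\asymp b$. They are not constant, so $n>0$ and $g^\dagger,h^\dagger\in K_{m,n-1}$. By Lemma~\ref{lem:classes}(iii), the induction hypothesis applies to $\log g$ and $\log h$. So $g^\dagger h^\dagger>0$. As $a^\dagger\sim g^\dagger$ and $b^\dagger\sim h^\dagger$, we get $a'b'>0$.

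Finally, let $A\neq0$ be a linear differential operator over $K$ and let $b\in K$. Take $g,s$ with $vs=v_A(vg)<vb$. Applying~\ref{W2} to $s^{-1}(A(gY)-b)$ gives a solution of $A(y)=b$.
\end{proof}

\subsection{Transseries}
Put $\bS_0:=\T$ and $\bS_{n+1}:=\bS_n\LE{\eps_{n+1}}$, so $\bS_1=\bS$. We view $\T$ as an ordered valued differential field, with $\exp$ in the exponential case. By induction, Proposition~\ref{prop:model} makes $\bS_{n+1}$ a WKB field whose coefficient field is the structure $\bS_n$. To start the induction, note that $\T$ is linearly surjective~\cite[Section~14.2]{ADH17}. It is also Darboux. Indeed, if $R(a,b)$ holds in an $H$-field, then $a$ and $b$ are either infinite with the same sign, or infinitesimally close to one constant and on the same side of it. The $H$-field axioms then fix the signs of $a'$ and $b'$.

\begin{corollary}\label{cor:S}
In both cases, each $\bS_n$ is model complete, and every subset of $\T^m$ definable in $\bS_n$ is definable in $\bS_0$. The theory of $(\bS_n,x,\eps_1,\dots,\eps_n)$ is decidable in the algebraic case, and Turing equivalent to $\Th(\R_{\exp})$ in the exponential case.
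\end{corollary}
\begin{proof}
In the algebraic case, $\bS_0$ is model complete and decidable~\cite[Corollaries~16.2.5 and~16.6.3]{ADH17}. In the exponential case, it is model complete and decidable relative to $\R_{\exp}$~\cite[Theorems~A and~B]{Kap20}, and it defines $\R_{\exp}$. Naming $x$ does no harm, because the translations of $\T$ act transitively on the solutions of $y'=1$. Now use Theorem~\ref{thm:main} and induction on $n$.
\end{proof}

In the algebraic case, $a\asymp e^b$ is defined by $\exists g\,(\Log(g,b)\wedge a\asymp g)$. So Corollary~\ref{cor:S} gives Theorems~\ref{thm:A},~\ref{thm:B}, and~\ref{thm:D}. Together with~\cite[Theorem~D]{Kap20}, it shows that every subset of $\R^m$ definable in $\bS_{\exp}$ is definable in $\R_{\exp}$. In particular, $\bS_{\exp}$ does not define $\Z$.

\subsection{Other coefficient fields}
A maximal Hardy field is closed under $\exp$ and $\log$, and it is elementarily equivalent to $\T$ as an ordered differential field~\cite{ADH24}. The algebraic case of Theorem~\ref{thm:main} therefore gives a transfer theorem.

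\begin{corollary}
Let $H$ be a maximal Hardy field. Then $(H\LE\eps,x,\eps)$ and $(\bS,x,\eps)$ are elementarily equivalent as ordered valued differential fields.
\end{corollary}

For a different example, let $\kk$ be a model of $T_{\mathrm{an},\exp}$ with a generic derivation~\cite{FK21}. It is linearly surjective and its constants are dense. As an ordered differential field it is closed in the sense of Singer, and hence decidable~\cite{Sin78}. By Theorem~\ref{thm:C}, the ordered valued differential field $\kk\LE\eps$ is decidable too.

\section{Future directions}\label{sec:future}
\subsection*{Quantifier elimination}
Proposition~\ref{prop:embed} requires enough logarithms in the domain of the embedding. So it does not yet give quantifier elimination in a simple language.

\begin{question}
Is there a natural language in which $\bS_{\exp}$ eliminates quantifiers? Does $\bS_{\exp}$ have NIP?
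\end{question}

\subsection*{The Darboux axiom}
The embedding theorem uses~\ref{W5} only once, to fix the signs of derivatives in Step 1 of Proposition~\ref{prop:deep}.

\begin{question}
Does Theorem~\ref{thm:C} hold without the assumption that $\kk$ is Darboux?
\end{question}

\subsection*{Analytic solutions}
The theory of $\T$ is also the theory of maximal Hardy fields. We have no such interpretation of the dependence on $\eps$.

\begin{question}
Is there a field of germs of smooth functions of $(x,\eps)$ that, with $\partial/\partial x$, is elementarily equivalent to $\bS$?
\end{question}

\begin{thebibliography}{99}
\bibitem{ADH17} M. Aschenbrenner, L. van den Dries, and J. van der Hoeven, \emph{Asymptotic differential algebra and model theory of transseries}, Ann. of Math. Stud. 195, Princeton University Press, 2017.
\bibitem{ADH24} M. Aschenbrenner, L. van den Dries, and J. van der Hoeven, \emph{The theory of maximal Hardy fields}, arXiv:2408.05232.
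\bibitem{vdD97} L. van den Dries, \emph{$T$-convexity and tame extensions II}, J. Symbolic Logic 62 (1997).
\bibitem{DL95} L. van den Dries and A. H. Lewenberg, \emph{$T$-convexity and tame extensions}, J. Symbolic Logic 60 (1995).
\bibitem{DMM01} L. van den Dries, A. Macintyre, and D. Marker, \emph{Logarithmic-exponential series}, Ann. Pure Appl. Logic 111 (2001).
\bibitem{DS00} L. van den Dries and P. Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. 81 (2000).
\bibitem{FK21} A. Fornasiero and E. Kaplan, \emph{Generic derivations on o-minimal structures}, J. Math. Log. 21 (2021).
\bibitem{Hak18} T. Hakobyan, \emph{An Ax--Kochen--Ershov theorem for monotone differential-henselian fields}, J. Symbolic Logic 83 (2018).
\bibitem{Kap20} E. Kaplan, \emph{Model completeness for the differential field of transseries with exponentiation}, arXiv:2004.14957, revised version of 2026.
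\bibitem{Kap21} E. Kaplan, \emph{Derivations on o-minimal fields}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2021.
\bibitem{KPC} E. Kaplan and N. Pynn-Coates, \emph{Monotone $T$-convex $T$-differential fields}, arXiv:2309.13951.
\bibitem{Kuh00} S. Kuhlmann, \emph{Ordered exponential fields}, Fields Inst. Monogr. 12, American Mathematical Society, 2000.
\bibitem{PC} N. Pynn-Coates, \emph{Model theory of differential-henselian pre-$H$-fields}, arXiv:1910.12171.
\bibitem{Sca00} T. Scanlon, \emph{A model complete theory of valued $D$-fields}, J. Symbolic Logic 65 (2000).
\bibitem{Sin78} M. F. Singer, \emph{The model theory of ordered differential fields}, J. Symbolic Logic 43 (1978).
\bibitem{Tyn03} J. M. Tyne, \emph{$T$-levels and $T$-convexity}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2003.
\bibitem{Wil96} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996).
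\end{thebibliography}

\end{document}
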